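\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}
\usepackage[margin=2.6cm]{geometry}

\newcommand\BrPic{\operatorname{BrPic}}
\newcommand\BrAut{\operatorname{Aut}^{\mathrm{br}}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\ad{\operatorname{Ad}}
\newcommand\Id{\operatorname{Id}}
\newcommand\SC{\mathrm{SC}}
\newcommand\rev{\mathrm{rev}}
\newcommand\pt{\mathrm{pt}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\g{\mathfrak g}
\newcommand\Z{\mathbb Z}
\newcommand\W{\mathbb W}
\newcommand\one{\mathbf 1}
\newcommand\vx[1]{\mathtt{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
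\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Brauer-Picard groups in every Lie type]{The Brauer-Picard groups of the quantum group fusion categories in every Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Brauer-Picard group of the modular category $\cC(\g,k)$ for every simple Lie algebra $\g$ and every level $k$. On the way we show, in all Lie types, that each automorphism modular invariant comes from exactly one braided auto-equivalence. We also treat the adjoint subcategories whenever they are modular, and in general at all but finitely many levels. The hardest single case is $F_4$ at level $4$, which turns out to be braided equivalent to its own reverse.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer-Picard group of a fusion category consists of its invertible bimodule categories, and it governs the graded extensions of the category \cite{ENO}. Edie-Michell \cite{EM1} computed this group for the fusion categories of the $ADE$ subfactors and for their adjoint subcategories. The modular $A_N$ categories in that list are the categories $\cC(\mathfrak{sl}_2,N-1)$. In this paper we replace $\mathfrak{sl}_2$ by an arbitrary simple Lie algebra.

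We need some notation to state the answer. Let $A$ be a finite abelian group with a quadratic form $\theta:A\to\mathbb C^\times$, and let $b:A\to\widehat A$ be the associated bicharacter. The \emph{simple current group} of $(A,\theta)$ is
\[
\SC(A,\theta)=\{\varphi\in\Hom(\widehat A,A): \chi(\varphi\chi)\,\theta(\varphi\chi)=1\text{ for all }\chi\in\widehat A\},\qquad
\varphi*\varphi'=\varphi+\varphi'+\varphi b\varphi'.
\]
Let $Z$ be the group of invertible objects of $\cC(\g,k)$, let $\theta$ be the twist, and put $\SC=\SC(Z\times Z,\theta\oplus\theta^{-1})$. We call the pairs
\[
(A_1,2),\quad (B_r,1),\quad (D_{2n},2),\quad (E_7,2),\quad (E_8,2)
\]
\emph{bipartite}. For these pairs a subgroup $\Z_2^2$ of $\SC$ acts trivially on the Drinfeld centre, and $\overline{\SC}$ denotes the quotient. For all other pairs $\overline{\SC}=\SC$.

\begin{theorem}\label{thm:main}
Let $\g$ be a simple complex Lie algebra and let $k\ge1$. Then
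\[
\BrPic(\cC(\g,k))\cong \overline{\SC}\rtimes(G\times G),
\]
except in the following cases, where $\BrPic(\cC(\g,k))\cong(\overline{\SC}\rtimes(G\times G))\rtimes\Z_2$:
\[
(C_r,r)\text{ with }r\ge2,\qquad (B_r,2)\text{ with $-1$ a square modulo }2r+1,\qquad (F_4,4).
\]
The group $G$ is as follows, where $\omega(N)$ is the number of primes dividing $N$.
\begin{center}\upshape
\begin{tabular}{l|l}
\toprule
$(\g,k)$ & $G$\\
\midrule
$A_r$ ($r\ge2$), $D_r$ ($r\ge5$) or $E_6$, with $k\ge3$ & $\Z_2$\\
$D_4$ with $k\ge2$ & $S_3$\\
$(\mathfrak{so}_N,2)$, $N\ge5$, $N$ odd or $N\equiv4\pmod 8$ & $\Z_2^{\omega(N)-1}$\\
$(\mathfrak{so}_N,2)$, $N\ge6$, $N\equiv2\pmod4$ & $\Z_2^{\omega(N)-2}$\\
$(\mathfrak{so}_N,2)$, $N\ge16$, $N\equiv0\pmod8$ & $\Z_2^{\omega(N)}$\\
$(E_8,4)$, $(F_4,3)$, $(G_2,4)$ & $\Z_2$\\
all other pairs & $\{e\}$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

The order of $\SC$ is given in Lemma~\ref{lem:orders}. For example, in types $E_8$, $F_4$ and $G_2$ the Brauer-Picard group is $\Z_2$ for $(E_8,4)$, $(F_4,3)$, $(F_4,4)$ and $(G_2,4)$, and is trivial otherwise. For $\g=\mathfrak{sl}_2$ we recover the groups found in \cite{EM1} for the modular $A_N$ categories. As noted there, Galois conjugation does not change the answer.

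Like \cite{EM1}, we work with braided auto-equivalences of the Drinfeld centre. There are two obstacles. One must control the \emph{gauge} auto-equivalences, which fix every simple object, and one must construct the exceptional equivalences that the modular data allow. In \cite{EM2} the auto-equivalences of $\cC(\g,k)$ were found in types $A$, $B$, $C$ and $G$ using planar algebras, with type $G$ relying on then unpublished work of Ostrik and Snyder. Types $D$, $E$ and $F$ were left open, and the exceptional symmetries of $(D_r,2)$ and $(F_4,4)$ were singled out as problems. We settle the braided question in all types.

\begin{theorem}\label{thm:braut}
For all $\g$ and $k$, every permutation of the simple objects of $\cC(\g,k)$ that preserves the $S$ and $T$ matrices is induced by a braided auto-equivalence, which is unique up to isomorphism.
\end{theorem}

For the adjoint subcategories we prove the following. Let $Z_0$ be the group of invertible objects of $\ad(\cC(\g,k))$. It is trivial exactly when that category is modular.

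\begin{theorem}\label{thm:ad}
Let $\cB=\ad(\cC(\g,k))$.
\begin{enumerate}
\item[(a)] If $\cB$ is modular, then $\BrPic(\cB)\cong G\times G$, except that $\BrPic(\cB)\cong\Z_2$ for $(F_4,4)$ and for $(C_r,r)$ with $r\ge3$ odd.
\item[(b)] Fix $\g$. For all but finitely many $k$, the group $\BrPic(\cB)$ has a normal series with successive factors
\[
\SC(Z_0,\theta),\qquad \widehat{Z_0},\qquad \{(\sigma,\sigma')\in\Out(\g)^2:\sigma|_{Z_0}=\sigma'|_{Z_0}\}.
\]
\end{enumerate}
\end{theorem}

Some levels must be excluded in (b), as the example $\ad(A_7)$ of \cite{EM1} shows. Our proof does not identify them. We also do not treat the higher rank analogues of the $D_{2N}$, $E_6$ and $E_8$ subfactors.

The paper is organised as follows.

In Section~\ref{sec:gauge} we show that $\ad(\cC(\g,k))$ has no non-trivial braided gauge auto-equivalences. No presentation of the category is needed. A gauge auto-equivalence gives a $1$-cochain on a complex built from the Weyl alcove. Translation functors show that this cochain is a cocycle, and folding the root lattice onto the alcove shows that the complex is simply connected.

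In Section~\ref{sec:sc} we describe the braided auto-equivalences of a modular category that are trivial on its adjoint subcategory.

In Section~\ref{sec:exc} we construct the exceptional equivalences and prove Theorem~\ref{thm:braut}. In particular we show that $\cC(\mathfrak f_4,4)$ is determined among unitary modular categories by its modular data.

In Sections~\ref{sec:brpic} and~\ref{sec:ad} we prove Theorems~\ref{thm:main} and~\ref{thm:ad}.

Our combinatorial input is the work of Gannon \cite{Gan}, of Gannon, Ruelle and Walton \cite{GRW}, and of Sawin \cite{Saw2}. Gauge auto-equivalences were determined by Neshveyev and Tuset \cite{NT} when $q$ is not a root of unity. Their argument uses arbitrarily large weights, which the alcove does not contain. The non-semisimple categories at roots of unity are studied in \cite{DEN}, and braided auto-equivalences of the type $A$ orbifolds in \cite{EM4}.

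\section{Preliminaries}

\subsection{Modular categories}
All our modular categories are unitary, so braided equivalences preserve dimensions and twists, and the fusion rules and twists determine the $S$ matrix. We write $\cM^\rev$ for $\cM$ with the reverse braiding, and $\cM_\pt$ for its pointed part. If $\cM$ is modular, then $\ad(\cM)$ and $\cM_\pt$ are each other's centralisers, and the Drinfeld centre of $\cM$ is $\cM\boxtimes\cM^\rev$. See \cite{DGNO} for these facts and for de-equivariantisation. By \cite[Theorem 1.1]{ENO}, the Brauer-Picard group of a fusion category is the group $\BrAut$ of braided auto-equivalences of its centre.

\subsection{The categories $\cC(\g,k)$}
Long roots have squared length $2$. In simply-laced types all roots count as short, and we regard $C_2$ as $B_2$. Let $\psi$ be the highest root and $\beta$ the dominant short root. Let $P$, $Q$ and $Q^\vee$ be the weight, root and coroot lattices. Put $\kappa=k+h^\vee$ and $\W_m=\W\ltimes mQ^\vee$, where $\W$ is the Weyl group. The group $\W_\kappa$ acts by $w\cdot\lambda=w(\lambda+\rho)-\rho$.

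The simple objects $V_\lambda$ of $\cC=\cC(\g,k)$ are indexed by the set $P_k$ of dominant weights with $(\lambda,\psi)\le k$. We write $\lambda=\sum_{i=0}^r\lambda_i\Lambda_i$ in affine labels, with $\alpha_0=-\psi$. The twists are $\theta_\lambda=\exp(\pi i(\lambda,\lambda+2\rho)/\kappa)$, and $d_\lambda$ denotes the dimension. For $x$ in the convex hull of $P_k$ and any root $\alpha$,
\begin{equation}\label{eq:reg}
0<|(x+\rho,\alpha)|<\kappa .
\end{equation}
Put $\cB=\ad(\cC)$. Except for the Ising category $(E_8,2)$, the universal grading group of $\cC$ is $P/Q$, the simple objects of $\cB$ are indexed by $P_k\cap Q$, and each non-trivial element of $Z$ acts by a symmetry of the affine diagram that moves the node $0$.

The category $\cC$ is the semisimplification of the category of tilting modules for Lusztig's quantum group $U$, and it is unitary \cite{Wen}. We use the following standard facts about finite dimensional $U$-modules \cite{And,AP,Saw1}.
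\begin{enumerate}
\item[(U1)] The category is a direct sum of subcategories $\mathcal O_\lambda$, one for each orbit $\W_\kappa\cdot\lambda$. We write $\mathrm{pr}_\lambda$ for the projections.
\item[(U2)] The Weyl module $\Delta(\lambda)$ has the Weyl character and only scalar endomorphisms. Weyl filtrations pass to tensor products and direct summands. Two simple modules with a non-split extension are composition factors of a common Weyl module.
\item[(U3)] The indecomposable tilting modules form a basis of the Grothendieck group. Those of non-zero quantum dimension are the simple modules $V_\lambda=\Delta(\lambda)$ with $\lambda\in P_k$.
\item[(U4)] The fusion rules are $N_{\lambda\nu}^\mu=\sum_{w\in\W_\kappa}\det(w)\dim V_\nu[w\cdot\mu-\lambda]$.
\end{enumerate}

For $N\ge5$, the category $\cC(\mathfrak{so}_N,2)$ has two-dimensional simple objects $Y_j=Y_{-j}$, where $j\in\Z_N$ and $2j\ne0$, with twists $\exp(\pi ij(N-j)/N)$. Its other non-invertible simple objects are the spinors. They have dimension $\sqrt N$ or $\sqrt{N/2}$, and satisfy $\theta^2=\exp(\pi i(N-1)/4)$.

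\subsection{Combinatorial results}
A \emph{simple current permutation} is a bijection $Y\mapsto s(\deg Y)\otimes Y$, where $s:P/Q\to Z$ is a homomorphism.

\begin{theorem}[\cite{Gan}]\label{thm:gannon}
The automorphism group of the fusion ring of $\cC$ is generated by Dynkin diagram automorphisms and simple current permutations, with the following exceptions.
\begin{enumerate}
\item For $(\mathfrak{so}_N,2)$ with $N\neq8$, each automorphism acts by $Y_j\mapsto Y_{mj}$ for some $m\in\Z_N^\times$.
\item For $(C_r,r)$, transposition of Young diagrams is a further generator.
\item There are further automorphisms for $(E_7,3)$, $(E_8,4)$, $(E_8,5)$, $(F_4,3)$, $(F_4,4)$, $(G_2,3)$ and $(G_2,4)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GRW}]\label{thm:grw}
The group of permutations preserving $S$ and $T$ is generated by diagram automorphisms and twist-preserving simple current permutations, with the following exceptions.
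\begin{enumerate}
\item For $(\mathfrak{so}_N,2)$ with $N\ne8$ it is an elementary abelian $2$-group. Its elements are determined up to diagram automorphisms by their action $Y_j\mapsto Y_{mj}$.
\item For $(E_8,4)$, $(F_4,3)$ and $(G_2,4)$ it has order $2$. The generator moves $V_\psi$ in the first two cases and $V_\beta$ in the third.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Saw2}]\label{thm:sawin}
Unless $k=2$ and $\g$ has type $B$, $D$ or $E_7$, every fusion subcategory of $\cC$ is pointed or contains $\cB$.
\end{theorem}

\section{Gauge auto-equivalences of the adjoint subcategories}\label{sec:gauge}

The aim of this section is the following result.

\begin{theorem}\label{thm:gauge}
A braided auto-equivalence of $\cB$ that fixes every simple object is isomorphic to the identity.
\end{theorem}

For simply-laced $\g$ at level $1$ we have $\cB=\mathrm{Vec}$, and for $(E_8,2)$ we have $\cB=\mathrm{sVec}$. These cases are clear, and we exclude them. Then $\beta\in P_k$, and we put $X=V_\beta$. The non-zero weights of $X$ are the short roots, each with multiplicity one. They are the shortest non-zero vectors of $Q$.

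\subsection{The fusion graph}
Put $L(\lambda,\mu)=\Hom(V_\mu,V_\lambda\otimes X)$. Call $\lambda$ and $\mu$ \emph{adjacent} if $\mu-\lambda$ is a short root. The following lemma is well known; compare \cite{FF}.

\begin{lemma}\label{lem:graph}
For $\lambda\ne\mu$, the space $L(\lambda,\mu)$ is one-dimensional if $\lambda$ and $\mu$ are adjacent, and is zero otherwise. Moreover
\[
\dim L(\lambda,\lambda)=\#\{i\ge1:\alpha_i\text{ short}\}-\#\{i\ge0:\alpha_i\text{ short},\ \lambda_i=0\}.
\]
\end{lemma}
\begin{proof}
If $w\ne1$, some wall of the fundamental alcove separates $\lambda+\rho$ from $w(\mu+\rho)$. Reflecting in this wall shortens $w$ by one and strictly decreases $|w\cdot\mu-\lambda|$. So for $\mu\ne\lambda$ only $w=1$ contributes to (U4). For $\mu=\lambda$ only $1$ and the simple reflections can contribute, and $s_i\cdot\lambda-\lambda=-(\lambda_i+1)\alpha_i$.
\end{proof}

Let $K$ be the $2$-complex with vertex set $P_k\cap Q$ and an edge for each adjacent pair. Its $2$-cells are the unit squares in type $B$, and the triangles in all other types.

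\begin{lemma}\label{lem:sc}
The complex $K$ is connected and simply connected.
\end{lemma}
\begin{proof}
Define $\widetilde K$ in the same way with vertex set $Q$. In type $B$ it is the $2$-skeleton of the cubical tiling, so it is simply connected. In the other types the short roots form an irreducible simply-laced root system spanning $Q$. We must show that the group with generators $x_a$, for $a$ in this system, and relations $x_ax_{-a}=1$ and $x_ax_b=x_{a+b}$, is $Q$. It is generated by the $x_a$ with $a$ simple, so it suffices that these commute. For neighbours in the Dynkin diagram this is a relation. Otherwise let $b$ be the sum of the simple roots strictly between $a$ and $a'$. Then $x_ax_{a'}x_b=x_{a+a'+b}=x_{a'}x_ax_b$.

The set $P_k\cap Q$ is a fundamental domain for the unshifted action of the reflection group $\W_k$ on $Q$. Folding onto it does not increase distances. So it sends edges to edges or vertices, and sends the boundary of a $2$-cell to the boundary of a $2$-cell or to a contractible walk. Hence $K$ is a retract of $\widetilde K$.
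\end{proof}

In particular $X$ generates $\cB$.

\subsection{Loops and triangles}
Consider the space of paths of length two,
\[
W(\lambda,\nu)=\Hom(V_\nu,V_\lambda\otimes X\otimes X)=\bigoplus_\mu L(\lambda,\mu)\otimes L(\mu,\nu).
\]
The braiding $c=c_{X,X}$ acts on it. Let $D$ act by $\theta_\mu$ on the summand indexed by $\mu$. The balancing axiom shows that $c^2=\theta_Y/\theta_X^2$ on each simple summand $Y$ of $X\otimes X$, and that
\begin{equation}\label{eq:cD}
(cD)^2=\theta_\lambda\theta_\nu\quad\text{on }W(\lambda,\nu).
\end{equation}
So if an eigenvector of $c$ lies in the summand $\mu$, its eigenvalue squares to $\theta_\lambda\theta_\nu/\theta_\mu^2$. When $a=\mu-\lambda$ and $b=\nu-\mu$ are orthogonal short roots,
\begin{equation}\label{eq:square}
\theta_\lambda\theta_\nu/\theta_\mu^2=\exp\big(2\pi i(\lambda+\rho,b-a)/\kappa\big).
\end{equation}

\begin{lemma}\label{lem:loop}
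Let $\delta:X\to X\otimes X$ be an eigenvector of $c$, and let $0\ne\phi\in L(\lambda,\lambda)$. Then $(1\otimes\delta)\phi\in W(\lambda,\lambda)$ has a non-zero component at some $\mu\ne\lambda$.
\end{lemma}
\begin{proof}
This vector is non-zero, and it is an eigenvector of $c$ whose eigenvalue squares to $\theta_X^{-1}$. If it lay in the summand $\lambda$, we would get $\theta_X=1$. But $0<(\beta,\beta+2\rho)\le2h^\vee<2\kappa$.
\end{proof}

Now let $\lambda,\mu,\nu\in P_k$ be pairwise adjacent. For $\delta\in\Hom_U(X,X\otimes X)$, let $t(\delta)$ be the scalar
\[
V_\nu\to V_\lambda\otimes X\xrightarrow{1\otimes\delta}V_\lambda\otimes X\otimes X\to V_\mu\otimes X\to V_\nu ,
\]
where the unlabelled maps are fixed inclusions and projections of summands. It depends only on the image of $\delta$ in $L(\beta,\beta)$. Let $x\in X$ be a highest weight vector, and define $h(\delta)\in X[0]$ by $\delta(x)=x\otimes h(\delta)+\cdots$, where the omitted terms have first factors of lower weight. The map $h$ is injective because $X$ is simple. Write $e_i,f_i$ for the Chevalley generators.

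\begin{lemma}\label{lem:triangle}
The functional $t$ is non-zero. Its kernel is $\{\delta:f_ih(\delta)=0\}$ for some $i$ with $(\beta,\alpha_i)>0$.
\end{lemma}
\begin{proof}
We use translation functors, as in \cite[II.7]{Jan}, to move the triangle to a convenient position. The map $\delta$ induces a natural transformation $\eta:T_1\to T_2$ between the exact functors
\[
T_1M=\mathrm{pr}_\nu(M\otimes X),\qquad T_2M=\mathrm{pr}_\nu(\mathrm{pr}_\mu(M\otimes X)\otimes X)
\]
on $\mathcal O_\lambda$. We have $t(\delta)\ne0$ exactly when $\eta$ is invertible on $V_\lambda$. By (U2) and the distance argument of Lemma~\ref{lem:graph}, both functors send $\Delta(w\cdot\lambda)$ to $\Delta(w\cdot\nu)$. So they induce the same isomorphism of Grothendieck groups, and $\eta$ is zero or invertible on each Weyl module.

We claim that the same alternative holds for all Weyl modules in $\mathcal O_\lambda$. If $\eta$ is zero on a module, it is zero on each composition factor. If it is invertible on a module, it is injective on each submodule and hence invertible there, by comparing characters. It is then invertible on each composition factor. No simple module is killed by $T_1$, so the simple modules fall into two disjoint classes, and by (U2) the category $\mathcal O_\lambda$ splits accordingly. By (U3), every module in the summand not containing $V_\lambda$ has quantum dimension zero. But each Weyl module in $\mathcal O_\lambda$ has quantum dimension $\pm d_\lambda$. This proves the claim.

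Next, some element of $\W$ carries $(\mu-\lambda,\nu-\lambda)$ to $(\beta,\beta-\alpha_i)$ with $(\beta,\alpha_i)>0$. Indeed, we can carry it to $(\beta,\gamma)$, where $(\gamma,\alpha_j)\ge0$ for all simple $\alpha_j\perp\beta$. The short root $\gamma\ne\beta$ is not dominant, so $(\gamma,\alpha_i)<0$ for some $i$ with $(\beta,\alpha_i)>0$. Then $\langle s_i\gamma,\beta^\vee\rangle>\langle\gamma,\beta^\vee\rangle=1$, which forces $s_i\gamma=\beta=\gamma+\alpha_i$.

Choose $w\in\W_\kappa$ with this linear part and with $w\cdot\lambda$ dominant. Let $v$ be the highest weight vector of $M=\Delta(w\cdot\lambda)$. The highest weight vector of $T_1M$ has the form
\[
u=a\,v\otimes f_ix+a'f_iv\otimes x .
\]
Since $(w\cdot\lambda,\alpha_i)=(w\cdot\nu+\rho,\alpha_i)\notin\kappa\Z$, we have $e_if_iv\ne0$. So $e_iu=0$ forces $a\ne0$. The projection $\mathrm{pr}_\mu$ is the identity on the top weight space of $M\otimes X$, which is spanned by $v\otimes x$. Hence the component of $\eta(u)$ in $v\otimes x\otimes X$ is a non-zero multiple of $v\otimes x\otimes f_ih(\delta)$. Therefore $f_ih(\delta)\ne0$ implies $t(\delta)\ne0$.

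It remains to see that the functional $\delta\mapsto f_ih(\delta)\in X[-\alpha_i]$ is non-zero. If $\alpha_j\perp\beta$, then $f_jx=0$ gives $f_jh(\delta)=0$. Higher divided powers kill $X[0]$, and $X[0]$ contains no lowest weight vector. So the functionals $f_jh$ with $(\beta,\alpha_j)>0$ have no common kernel. There are two of them in type $A$ and one in the other types containing triangles. The dimension of $\Hom_U(X,X\otimes X)$ is the classical multiplicity, which is likewise two or one. So these functionals form a basis of the dual space.
\end{proof}

\subsection{Triviality of gauge auto-equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:gauge}]
Let $F$ fix every simple object, and choose isomorphisms $u_\lambda:F(V_\lambda)\to V_\lambda$, with $u_0$ the canonical one. Then $F$ acts on all morphisms between tensor products of the $V_\lambda$. This action respects composition, tensor product and braiding. It suffices to choose the $u_\lambda$ so that $F$ is trivial on every $L(\lambda,\mu)$. Indeed, $F$ is then trivial on $\Hom(V_\nu,V_\lambda\otimes X^{\otimes n})$. Each $V_\mu$ embeds in some $X^{\otimes n}$ by a fixed morphism, so $F$ is trivial on $\Hom(V_\nu,V_\lambda\otimes V_\mu)$, and $u$ is a monoidal isomorphism.

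Rescale $u_\beta$ so that $F$ fixes the cap $X\otimes X\to\one$. Then $F$ preserves the non-degenerate pairing of $L(\lambda,\mu)$ with $L(\mu,\lambda)$. So the scalars $z(\lambda,\mu)$ by which $F$ acts for adjacent pairs form a $1$-cochain on $K$. If $z$ is a cocycle, Lemma~\ref{lem:sc} lets us rescale the $u_\lambda$ so that $z=1$. This does not change $u_\beta$, because $z(0,\beta)=1$.

\medskip
\textbf{Case $L(\beta,\beta)\ne0$.} We first show that $F$ acts on $L(\beta,\beta)$ by a scalar. This space is one-dimensional unless $\g=A_r$ with $r\ge2$ and $k\ge3$, when it is the two-dimensional space $\Hom_U(X,X\otimes X)$.

In that case write $V\otimes V^*=\one\oplus X$, where $V$ is the vector representation, with standard basis $v_1,\dots,v_{r+1}$. Let $\delta$ be the compression to $X$ of the coproduct of $V\otimes V^*$. Then $h(\delta)$ is a multiple of the projection of $v_{r+1}\otimes v_{r+1}^*$ to $X$. By triangularity of the $R$-matrix, $h(c\delta)$ is a multiple of the projection of $v_1\otimes v_1^*$. So $c$ exchanges the lines $\ker f_1h$ and $\ker f_rh$. Unless $(r,k)=(2,3)$, the complex $K$ contains a triangle, with vertices $\beta$, $2\Lambda_1+\Lambda_{r-1}$, and $\Lambda_2+\Lambda_{r-1}$ (for $r\ge3$) or $2\beta$ (for $r=2$). By Lemma~\ref{lem:triangle}, $F$ preserves one of the two lines. As $F$ commutes with $c$, it is a scalar.

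For $(A_2,3)$ we prove the theorem directly. Here $\cB$ is the $\Z_3$-equivariantisation of the pointed modular category on $\Z_2^2$ with three fermions. The functor $F$ is trivial on $\Rep(\Z_3)$, so it comes from an equivariant braided auto-equivalence of this pointed category. The subgroup $\Z_3$ is its own centraliser in $S_3$, and $H^1(\Z_3,\Z_2^2)=0$. Hence $F$ is trivial.

In the remaining cases the scalar is $\pm1$, because $F$ preserves the pairing. Changing the sign of $u_\beta$ makes it $1$. Lemma~\ref{lem:triangle} now gives $z(\lambda,\mu)z(\mu,\nu)=z(\lambda,\nu)$ on each triangle, so we can arrange $z=1$. By Lemma~\ref{lem:loop}, $F$ is then trivial on each $L(\lambda,\lambda)$.

\medskip
\textbf{Case $L(\beta,\beta)=0$, not of type $B$.} By Lemma~\ref{lem:graph}, $k=2$ and $\g$ is $A_1$, $D_r$, $E_6$ or $E_7$. By Lemma~\ref{lem:triangle} there are no triangles, so $K$ is a tree. There is exactly one loop for $D_r$ with $r$ odd and for $E_6$, and there is none otherwise. Choose the sign of $u_\beta$ so that $F$ is trivial on the loop, and then arrange $z=1$.

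\medskip
\textbf{Case $B_r$.} On the non-trivial summands of $X\otimes X$ we have $c^2=\exp(\pm2\pi i/\kappa)$. Suppose that $\lambda\neq\nu$ and that $W(\lambda,\nu)$ is spanned by two paths on which $F$ acts by different scalars. Then both paths are eigenvectors of $c$, so $\theta_\lambda\theta_\nu/\theta_\mu^2=\exp(\pm2\pi i/\kappa)$ for either middle vertex $\mu$.

For a square with sides $a,b$, equation \eqref{eq:square} would give $(\lambda+\rho,b-a)\equiv\pm1\pmod\kappa$. Then $\lambda+a$ or $\lambda+b$ would violate \eqref{eq:reg}. So $z$ is a cocycle.

Use orthonormal coordinates $\varepsilon_j$. There is one loop at each vertex whose last coordinate is positive, and these vertices span a connected subgraph. Let $\lambda$ and $\nu=\lambda+\varepsilon_j$ be two of them. Then $W(\lambda,\nu)$ is spanned by the paths through $\lambda$ and $\nu$, and $\theta_\nu/\theta_\lambda=\exp(2\pi in/\kappa)$ with $n=(\lambda+\rho,\varepsilon_j)+\frac12$. All coordinates of $\lambda+\rho$ are at least $\frac32$, so \eqref{eq:reg} gives $2\le n\le\kappa-3$. Hence $F$ acts by the same sign on all loops. Choose the sign of $u_\beta$ to make it $1$, and then arrange $z=1$.
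\end{proof}

A monoidal automorphism of $\Id_\cB$ is determined by a sign on $X$. The sign $-1$ is possible exactly when the fusion graph, with its loops, is bipartite. The three cases above therefore give the following, now for all $(\g,k)$.

\begin{cor}\label{cor:bip}
The group $\Aut_\otimes(\Id_\cB)$ has order $2$ for the bipartite pairs. For all other pairs it is trivial, and so $\ad(\cB)=\cB$.
\end{cor}

\section{Simple current auto-equivalences}\label{sec:sc}

Simple current symmetries come from conformal field theory \cite{KS}, and were studied categorically in \cite{DN,EM3}. The next proposition is the braided case of a conjecture in \cite{EM4}. Its proof is close in spirit to \cite{EM5}.

\begin{prop}\label{prop:exact}
Let $\cM$ be a unitary modular category with group of invertible objects $A$. There is an exact sequence
\[
1\to\Aut_\otimes(\Id_{\ad(\cM)})\to\SC(A,\theta)\xrightarrow{\varphi\mapsto F_\varphi}\BrAut(\cM)\to\BrAut(\ad(\cM)).
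\]
Here $F_\varphi(Y)=\varphi(\chi)\otimes Y$ when the monodromy of $Y$ with $A$ is the character $\chi$.
\end{prop}
\begin{proof}
Monodromy gives a faithful grading $\cM=\bigoplus_{\chi\in\widehat A}\cM_\chi$ with trivial piece $\cM_1=\ad(\cM)$. Consider pairs $(F,u)$, where $F$ is a braided auto-equivalence and $u$ is a monoidal isomorphism from $F|_{\cM_1}$ to the identity. Monoidal automorphisms of $\Id_\cM$ are trivial on $\cM_1$, so it suffices to identify the group of isomorphism classes of pairs with $\SC(A,\theta)$.

A pair makes $F|_{\cM_\chi}$ an equivalence of $\cM_1$-module categories onto some graded piece. By \cite[Theorem 6.1]{ENO}, it is given by tensoring with a unique invertible object $\varphi(\chi)$. Since $F$ is braided and $A$ centralises $\cM_1$, this is an identification of bimodule functors. It is therefore compatible with the equivalences $\cM_\chi\boxtimes_{\cM_1}\cM_{\chi'}\simeq\cM_{\chi\chi'}$, and $\varphi$ is a homomorphism. Preservation of twists says that $\varphi\in\SC(A,\theta)$, and composition of pairs corresponds to $*$. If $\varphi$ is trivial, then $F$ is the identity functor with tensor structure given by a $2$-cocycle on $\widehat A$. This cocycle is symmetric because $F$ is braided, so it is a coboundary.

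Conversely, let $\varphi\in\SC(A,\theta)$. Braid $\mathrm{Vec}_{\widehat A}$ by the bicharacter $\chi'(\varphi\chi)^{-1}$. Then $\varphi$ preserves the quadratic forms, so it lifts to a braided functor $\mathrm{Vec}_{\widehat A}\to\cM_\pt$ \cite{JS}. Together with the braidings $c_{Y,\varphi(\chi')}$, this makes $F_\varphi$ a tensor functor. For $Y\in\cM_\chi$ and $Y'\in\cM_{\chi'}$, the two sides of the braiding axiom differ by the bicharacter times the monodromy of $\varphi(\chi)$ with $Y'$, which is $1$. So $F_\varphi$ is braided. It is an equivalence because $\cM$ is modular.
\end{proof}

\begin{prop}\label{prop:faithful}
A braided auto-equivalence of $\cC$ that fixes every simple object is isomorphic to the identity.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:gauge} and Proposition~\ref{prop:exact} it is some $F_\varphi$, where $\varphi(\chi)$ fixes every simple object of degree $\chi$. Suppose that $\varphi(\chi)\ne\one$. We show that the pair is bipartite, so we may exclude $(E_8,2)$. The degree $\chi$ contains a weight $(k-1)\Lambda_0+\Lambda_j$ with $\Lambda_j$ minuscule, and $\varphi(\chi)$ moves the node $0$. There are two possibilities. Either $k=1$ and the node $j$ is fixed, which happens only in type $B$. Or $k=2$ and the nodes $0$ and $j$ are exchanged, which happens only for $A_{2n-1}$, $D_r$ and $E_7$. For $A_{2n-1}$ with $n\ge2$, the weight $\Lambda_1+\Lambda_{n-1}$ has degree $\chi$ and is not fixed. For $D_r$ with $r$ odd the same is true of $2\Lambda_r$. So the pair is bipartite.

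For a bipartite pair there is at most one such non-trivial $\varphi$. This is clear if $|Z|=2$. For $(D_{2n},2)$, the three non-trivial degrees each allow one non-trivial value. These values are distinct, so a homomorphism takes all of them or none. By Corollary~\ref{cor:bip} and Proposition~\ref{prop:exact}, there is a non-trivial $\varphi$ with $F_\varphi\cong\Id$. It must be ours.
\end{proof}

\begin{lemma}\label{lem:orders}
The group $\SC$ of Theorem~\ref{thm:main} is trivial if $Z$ is trivial. Otherwise:
\begin{enumerate}
\item If $Z=\{\one,J\}$, then $\SC$ is $\Z_2$, $\Z_2^2$ or trivial according as $\theta_J$ is $1$, $-1$ or $\pm i$. Here $\theta_J$ is $i^k$, $(-1)^k$, $i^{rk}$, $i^{3k}$, $-1$ for $A_1$, $B_r$, $C_r$, $E_7$, $(E_8,2)$ respectively.
\item For $A_{n-1}$, for $E_6$ (with $n=3$) and for $D_r$ with $r$ odd (with $n=4$), we have $|\SC|=\prod_{p^e\|n}s_p$. For odd $p$, $s_p=p^e$ if $p\mid k$, and $s_p=2p^{e-1}(p-1)$ if not. Further, $s_2=2^{e+1}$ if $k\equiv2\pmod4$, $s_2=1$ if $k$ is odd and $e=1$, and $s_2=2^e$ otherwise.
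\item For $D_r$ with $r$ even and $k$ even, $|\SC|$ is $2^6$ if $8\mid rk$ and $2^7$ if not. For $r$ even and $k$ odd, it is $72$ if $4\mid r$ and $8$ if not.
\end{enumerate}
\end{lemma}
\begin{proof}
The group splits over primes, and for a non-degenerate form it is the orthogonal group. Take $Z=\Z_n$ with $n=p^e$ and $\theta(x)=\exp(\pi i\ell x^2/n)$. In the non-degenerate case with $p$ odd we have a hyperbolic plane, which has $2p^{e-1}(p-1)$ isometries. For $p=2$ and $e\ge2$, there are $n/2$ vectors with $x^2-y^2\equiv1\pmod{2n}$, and each is the image of $(1,0)$ under two isometries. For $n=2$ there is only the identity.

In the degenerate case we may write $\ell=2u$. The entries of $\varphi=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ must satisfy
\[
a+u(a^2-c^2)=d+u(b^2-d^2)=b+c+2u(ab-cd)=0\quad\text{in }\Z_n .
\]
Modulo $p$ there are $p$ solutions if $p\mid u$, and four if $p=2$ and $u$ is odd. The Jacobian in $a,d,b$ is invertible, so each solution has $p^{e-1}$ lifts. For $n=2$ the group law is addition. This proves (1) and (2).

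In (3) with $k$ even, the form is a character $\tau$ of $\Z_2^4$. So $\SC$ consists of the symmetric forms on the dual group with $\varphi(\chi,\chi)=\varphi(\chi,\tau)$, and $\tau$ is trivial exactly when $8\mid rk$. For $k$ odd we get $O_4^+(\mathbb F_2)$ if $4\mid r$, and otherwise the eight isometries of $x_1^2+x_2^2-x_3^2-x_4^2$ modulo $4$.
\end{proof}

\section{The exceptional equivalences}\label{sec:exc}

\subsection{Classical types}
For $N$ odd the next lemma is in \cite{EM2}.

\begin{lemma}\label{lem:level2}
Let $\cC=\cC(\mathfrak{so}_N,2)$ and $m\in\Z_N^\times$. If $Y_j\mapsto Y_{mj}$ preserves twists, then it is induced by a braided auto-equivalence. If $N$ is odd and $m^2\equiv-1\pmod N$, then $\cC\simeq\cC^\rev$ as braided categories.
\end{lemma}
\begin{proof}
De-equivariantising by the boson $2\Lambda_1$ gives a $\Z_2$-crossed braided extension of the pointed category $\cP=\cC(\mathfrak{sl}_N,1)$, with $\Z_2$ acting on $\Z_N$ by $-1$. Transport this extension along the braided auto-equivalence $m$ of $\cP$. It suffices to show that we obtain an equivalent extension. By \cite[Sections 7 and 8]{ENO}, the two extensions are compared first by a class in $H^2(\Z_2,\Z_N)$, which measures the difference of the categorical actions, and then by a class in $H^3(\Z_2,\mathbb C^\times)=\Z_2$.

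Since $m$ preserves twists, it is $\pm1$ on the $2$-primary part of $\Z_N$. Replacing $m$ by $-m$ if necessary, we may assume that it is the identity there. The first class is detected on the $2$-primary factor of $\cP$, so it vanishes. A non-trivial second class would multiply the twists of the spinors by $\pm i$. But both equivariantisations are equivalent to $\cC$, and all their spinors have the same value of $\theta^2$. So this class vanishes too.

In the second statement $m$ identifies $\cP^\rev$ with $\cP$, and $H^2(\Z_2,\Z_N)=0$. Also $N\equiv1\pmod4$, so $\theta^2=\pm1$ takes the same value on the spinors of $\cC$ and $\cC^\rev$. The same argument applies.
\end{proof}

\begin{lemma}\label{lem:sp}
For $(C_r,r)$, transposition is induced by a braided equivalence $\cB\simeq\cB^\rev$. If $r$ is odd then $\cC=\cB\boxtimes\cC_\pt$. If $r$ is even then $\cC\simeq\cC^\rev$.
\end{lemma}
\begin{proof}
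Let $\cC^-$ be $\cC$ with the braiding between odd objects multiplied by $-1$. Level-rank duality \cite{ORS} gives a braided equivalence $\cC^\rev\simeq\cC^-$ that transposes diagrams. If $r$ is odd then $\theta_J=i$, so $\cC_\pt$ is modular and splits off. If $r$ is even then $J$ is a boson in $\cB$. The computation in Proposition~\ref{prop:exact} then shows that $Y\mapsto J^{\deg Y}\otimes Y$ is a braided equivalence $\cC^-\simeq\cC$.
\end{proof}

\subsection{Trivalent arguments}
The following is the uniqueness of modularisation \cite{Bru,Mug}. We include the proof because $\cD$ is not assumed to be finite.

\begin{lemma}\label{lem:modularise}
Let $\cM$ be a unitary modular category generated by a self-dual object $Y$. Let $\cD$ be the idempotent completion of a tensor subcategory on the objects $Y^{\otimes n}$ that is closed under adjoints and contains the cap and the braiding. Then $\cM$ is the de-equivariantisation of $\cD$ by its M\"uger centre.
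\end{lemma}
\begin{proof}
By unitarity $\cD$ is semisimple. Its transparent objects become multiples of $\one$ in $\cM$, so they form the representation category of a compact group. Suppose that a simple object $T$ of $\cD$ contains $\one$ in $\cM$. The partial trace over $Y$ of the monodromy of $T$ and $Y$ is a scalar, and evaluating on $\one$ shows that it is $\dim Y$. The monodromy is unitary, so it is the identity, and $T$ is transparent. Hence $\Hom_\cM(\one,-)=\bigoplus_T\Hom_\cD(T,-)\otimes\Hom_\cM(\one,T)$, summed over transparent simple $T$. These are the morphism spaces of the de-equivariantisation.
\end{proof}

Let $Y$ be a symmetrically self-dual simple object such that $Y\otimes Y$ is multiplicity free and contains $Y$. The trivalent vertex is rotation invariant, since rotation is $\theta_Y$ times two braid generators. Normalise it to be self-adjoint with bigon $1$. In $\End(Y\otimes Y)$ let $c$ be the braiding, $E$ the cup-cap, and $I$ the projection onto $Y$. Let $R$ be rotation by a quarter turn, and put $H=R(I)$.

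\begin{lemma}\label{lem:box}
Suppose that $Y\otimes Y$ has four or five summands, and that the non-trivial ones have distinct twists. Then the eigenvalues of $c$, and the matrix of $R$ in the basis of minimal projections, depend only on the modular data.
\end{lemma}
\begin{proof}
The eigenvalues of the braiding in a modular category are determined by $S$ and $T$ \cite[Theorem 3]{NRW}. The elements $1,E,c,c^{-1}$ are linearly independent, and $R$ exchanges them in pairs. If there are five summands, the unitary $R$ acts on the orthogonal complement of their span by $\det R$. On $\Hom(\one,Y^{\otimes4})$, rotation is $\theta_Y$ times a product of three braid generators. So $\det R=\theta_Y^5(\det c)^3$.
\end{proof}

\begin{lemma}\label{lem:three}
For $(G_2,4)$, $(F_4,3)$ and $(E_8,4)$ there is a braided auto-equivalence that moves a simple object.
\end{lemma}
\begin{proof}
In these categories every non-trivial simple object is a generator, by Theorem~\ref{thm:sawin}.

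\medskip
\textbf{Cases $(G_2,4)$ and $(F_4,3)$.} Let $Y$ be $V_\beta$ and $V_\psi$ respectively, and let $Y'\ne Y$ be its image under the permutation of Theorem~\ref{thm:grw}. We have $Y\otimes Y=\one\oplus Y\oplus T_1\oplus T_2$. The twists of $Y,T_1,T_2$ are $e^{2\pi ih}$, with $h=\frac14,\frac12,\frac7{12}$ in the first case and $h=\frac34,\frac32,\frac{13}{12}$ in the second. Let $x_j$ be the eigenvalue of $c$ on $T_j$, and let $p_j$ be the projection onto $T_j$.

We claim that $1,E,I,H$ is a basis. If not, $R$ preserves the span of $1,E,I$. It then acts by a sign on the orthogonal vector $p_1/\dim T_1-p_2/\dim T_2$. Pairing this vector with $c$ gives $x_1-x_2=\pm(x_1^{-1}-x_2^{-1})$. So $\theta_{T_1}\theta_{T_2}=\theta_Y^4$, which is false.

By Lemma~\ref{lem:box}, the expansions of the triangle $HI$, the square $H^2$ and the crossing in this basis are the same for $Y$ and $Y'$. The coefficient of $H$ in $c^{\pm1}$ is non-zero because $x_1\ne x_2$. By rotation, so is the coefficient of $I$. Now follow Kuperberg \cite{Kup}. Expand both sides of the relation that slides a strand across a vertex. The pentagon occurs with non-zero coefficient, and every other term reduces to diagrams with at most three vertices. A closed planar trivalent graph has a face with at most five sides, so all closed graphs have the same value for $Y$ and $Y'$. By unitarity, the subcategories generated by the two vertices are braided equivalent. Lemma~\ref{lem:modularise} gives a braided auto-equivalence with $Y\mapsto Y'$.

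\medskip
\textbf{Case $(E_8,4)$.} Put $[n]=\sin(n\pi/34)/\sin(\pi/34)$. By Weyl's formula, the ten simple objects have dimensions $[1],[3],\dots,[15],\frac12[17],\frac12[17]$. The object $Y$ of dimension $[3]$ has twice the highest weight of the $3875$-dimensional representation. The only way to write $[3]^2-1$ as a sum of the non-trivial dimensions is $[3]+[5]$. So $Y\otimes Y$ has three summands, one of which is $Y$, and $1,E,I$ span $\End(Y\otimes Y)$.

A trivalent category with a three-dimensional $4$-box space and this loop value is the category $SO(3)_q$ \cite[Theorem A]{MPS}. So the subcategory $\cD$ generated by the vertex is $\ad(\cC(\mathfrak{sl}_2,32))$. It has $17$ simple objects, so by Lemma~\ref{lem:modularise} its M\"uger centre is non-trivial. The M\"uger centre is Tannakian, so it consists of the two invertible objects. The resulting $\Z_2$-action on $\cC$ is braided, and it exchanges the two summands of the middle object of $\cD$.
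\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braut}]
Uniqueness is Proposition~\ref{prop:faithful}. For existence, use Theorem~\ref{thm:grw}. Diagram automorphisms act on $U$ and preserve the $R$-matrix. The other generators are realised by Proposition~\ref{prop:exact} and Lemmas~\ref{lem:level2} and~\ref{lem:three}.
\end{proof}

\subsection{The category $\cC(\mathfrak f_4,4)$}
Skein relations for $F_4$ are known \cite{SW}, but we know of no algorithm that evaluates all closed diagrams. We instead compare cell systems on the fusion graph, in the sense of Ocneanu. Related rigidity arguments for $G_2$ appear in \cite{MW}.

\begin{prop}\label{prop:f44}
A unitary modular category $\cC'$ with the same fusion rules and twists as $\cC=\cC(\mathfrak f_4,4)$ is braided equivalent to $\cC$. In particular $\cC\simeq\cC^\rev$.
\end{prop}

Table~\ref{tab:f44} lists the simple objects, with $\theta=\exp(2\pi i s/13)$. By Lemma~\ref{lem:graph}, the number of loops at $\lambda$ is the number of non-zero labels among $\lambda_3,\lambda_4$. Adjacent vertices have different twists.

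\begin{table}[ht]
\centering
\begin{tabular}{cccl|cccl}
\toprule
 & labels & $s$ & neighbours & & labels & $s$ & neighbours\\
\midrule
$\vx o$&0000&0&$\vx{a}$ & $\vx h$&0100&5&$\vx{cfgmn}$\\
$\vx a$&0001&6&$\vx{obcd}$ & $\vx i$&0004&4&$\vx{ej}$\\
$\vx b$&0002&0&$\vx{acefg}$ & $\vx j$&0012&2&$\vx{efiklm}$\\
$\vx c$&0010&12&$\vx{abdfgh}$ & $\vx k$&0020&1&$\vx{fjmn}$\\
$\vx d$&1000&9&$\vx{acg}$ & $\vx l$&1002&11&$\vx{efgjmn}$\\
$\vx e$&0003&8&$\vx{bfijl}$ & $\vx m$&0101&0&$\vx{fhjkln}$\\
$\vx f$&0011&$13/2$&$\vx{bceghjklmn}$ & $\vx n$&1010&10&$\vx{fghklmp}$\\
$\vx g$&1001&3&$\vx{bcdfhlnp}$ & $\vx p$&2000&7&$\vx{gn}$\\
\bottomrule
\end{tabular}
\caption{The fusion graph of $X=\vx a$ in $\cC(\mathfrak f_4,4)$, without its loops}\label{tab:f44}
\end{table}

\begin{proof}
We first deduce the second statement. Since $5\rho\in\W_{13}\rho$, multiplication of $\lambda+\rho$ by $5$ induces a Galois automorphism of the fusion ring \cite[Section 2.3]{Gan}. It replaces each twist by $\theta^{25}=\theta^{-1}$. So we may take $\cC'=\cC^\rev$.

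Call a quantity \emph{determined} if it is the same in $\cC$ and $\cC'$. Put $\xi=e^{\pi i/13}$. We have $X\otimes X=\vx o\oplus\vx a\oplus\vx b\oplus\vx c\oplus\vx d$, and $c$ has the distinct eigenvalues $\xi^{-12},\xi^{-6},\xi,-1,-\xi^{-3}$ on these summands. By Lemma~\ref{lem:box}, $E$, $I$ and $H$ are determined polynomials in $c$.

In either category, pair $L(\lambda,\mu)$ with $L(\mu,\lambda)$ by the theta graph. Let $t(\lambda,\mu,\nu)$ be the trilinear form on $L(\lambda,\mu)\otimes L(\mu,\nu)\otimes L(\nu,\lambda)$ given by the tetrahedral graph containing the trivalent vertex. Repeated weights are allowed. These \emph{cells} are cyclically invariant. In orthonormal bases, the blocks of $I$ and $H$ on $W(\lambda,\nu)$ are
\begin{equation}\label{eq:IH}
I_{\mu\mu'}=\sqrt{d_\mu d_{\mu'}}\;t(\lambda,\mu,\nu)\,t(\lambda,\nu,\mu'),\qquad
H_{\mu\mu'}=\sqrt{d_\mu d_{\mu'}}\;t(\lambda,\mu,\mu')\,t(\mu,\nu,\mu'),
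\end{equation}
where each product is contracted along the common edge. For a triangle of $K$, the cell is a number once we choose unit vectors on the edges. It is conjugated when the orientation is reversed, and in $\cC$ it is non-zero by Lemma~\ref{lem:triangle}.

We have $\det R=\xi^{60}\xi^{-60}=1$. So $R^2=1$, and the $(-1)$-eigenspace of $R$ is spanned by $1-E$ and $c-c^{-1}$. It contains $I-H$. This is not a multiple of $1-E$, since $H$ is not diagonal on $W(\vx a,\vx f)$. Hence
\begin{equation}\label{eq:skein}
c-c^{-1}=\zeta(I-H)+\zeta'(1-E),\qquad\zeta\ne0 .
\end{equation}
It follows that $H$ has distinct eigenvalues on $\vx b,\vx c,\vx d$. So $c$ is a determined polynomial in $E$, $I$ and $H$.

It suffices to find isomorphisms between the spaces $L(\lambda,\mu)$ of the two categories that preserve the pairings and all cells. Indeed, $\Hom(\one,X^{\otimes n})$ is the space of closed paths at $\vx o$. We would obtain isomorphisms of these spaces that respect cups, caps, crossings and concatenation. This is an isomorphism of braided planar algebras, and $X$ is a generator.

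\medskip
\textbf{Step 1: Small path spaces.} \emph{Let $\lambda\ne\nu$ be non-adjacent, or let $(\lambda,\nu)=(\vx c,\vx h)$. Then the matrix of $c$ on $W(\lambda,\nu)$ is determined up to diagonal conjugation.}

Write $W$ and $W'$ for this space in $\cC$ and $\cC'$, and let $n$ be its dimension. We may assume that $n\ge2$. From the table, $n\le4$ and $D$ has distinct eigenvalues. The spectrum of $c$ is determined, with multiplicities. So we must show that $W\cong W'$ as representations of the free group on $c$ and $D$. Let $\iota(y)$ be the dimension of the space of linear maps $W\to W'$ that intertwine $y$. Scott's inequality \cite{Sco} states that
\[
\iota(c)+\iota(D)+\iota(cD)\le n^2+\dim\Hom_{\langle c,D\rangle}(W,W')+\dim\Hom_{\langle c,D\rangle}(W',W).
\]
It is therefore enough that $W$ is irreducible and that the left side exceeds $n^2$. We have $\iota(D)=n$ and $\iota(c)\ge n$, and $cD$ has at most two eigenvalues by \eqref{eq:cD}.

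Suppose that $\lambda$ and $\nu$ are not adjacent. From the table, their common neighbours span a connected subgraph. By \eqref{eq:IH}, $H_{\mu\mu'}\ne0$ in $\cC$ along its edges, so $W$ is irreducible. Only $\vx b,\vx c,\vx d$ contribute eigenvalues of $c$, so $\iota(c)\ge6$ if $n=4$. Scott's inequality with $W$ in place of $W'$ now shows that $cD$ has multiplicities $(1,1)$, $(2,1)$, $(2,2)$ on $W$ for $n=2,3,4$. For $n=3$ it also shows that all three eigenvalues of $c$ occur. Hence the left side is at least $6$ for $n=2$ and at least $18$ for $n=4$. For $n=3$ it exceeds $9$ unless $cD$ is a scalar on $W'$. In that event $c$ is diagonal on $W'$, and its eigenvalue $-1$ gives $\theta_\lambda\theta_\nu=\theta_\mu^2$ for some $\mu$. But $n=3$ forces $\nu-\lambda$ to be a long root, so this contradicts \eqref{eq:square} and \eqref{eq:reg}.

For $(\vx c,\vx h)$ the paths pass through $\vx c,\vx f,\vx g$. The numbers $\theta_\lambda\theta_\nu/\theta_\mu^2$ have exponents $s=6,4,11$, while the eigenvalues of $c^2$ have exponents among $7,1,0,10$. So no path is an eigenvector of $c$, in either category. By unitarity both three-dimensional representations are irreducible. Then $\iota(cD)\ge4$, and the left side is at least $10$.

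\medskip
\textbf{Step 2: Triangles.} Let $u$ be the ratio of the cells of $\cC'$ and $\cC$ on the oriented triangles of $K$. Call two triangles \emph{linked} if they share an edge $\mu\mu'$ and their remaining vertices $\lambda,\nu$ are not adjacent. By Step 1, $H_{\mu\mu'}H_{\mu'\mu}$ on $W(\lambda,\nu)$ is determined. So $|u|$ takes reciprocal values on linked triangles.

There are $35$ triangles. Twenty are obtained by adding $\vx f$ to the edges
\[
\vx{km},\ \vx{lm},\ \vx{el},\ \vx{ln},\ \vx{hn},\ \vx{kn},\ \vx{jk},\ \vx{jl},\ \vx{gl},\ \vx{cg},\ \vx{gn},\ \vx{mn},\ \vx{jm},\ \vx{ej},\ \vx{be},\ \vx{bg},\ \vx{gh},\ \vx{hm},\ \vx{ch},\ \vx{bc},
\]
and the others are
\[
\vx{abc},\ \vx{acd},\ \vx{cdg},\ \vx{bcg},\ \vx{cgh},\ \vx{ghn},\ \vx{gnp},\ \vx{gln},\ \vx{lmn},\ \vx{hmn},\ \vx{kmn},\ \vx{jkm},\ \vx{jlm},\ \vx{ejl},\ \vx{eij}.
\]
In this order each of the $35$ is linked to the next. The triangles $\vx{hmn},\vx{kmn},\vx{lmn}$ are pairwise linked. Hence $|u|=1$, and $u$ is a $2$-cochain on the clique complex of the graph.

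There are ten tetrahedra, obtained by adding $\vx f$ to
\[
\vx{bcg},\ \vx{cgh},\ \vx{ghn},\ \vx{gln},\ \vx{lmn},\ \vx{hmn},\ \vx{kmn},\ \vx{jkm},\ \vx{jlm},\ \vx{ejl}.
\]
Consecutive tetrahedra share a face $\mu\mu'\mu''$, and their remaining vertices $\lambda,\nu$ are not adjacent. The product $H_{\mu\mu'}H_{\mu'\mu''}H_{\mu''\mu}$ on $W(\lambda,\nu)$ is determined. So if the coboundary of $u$ is trivial on one of the two tetrahedra, it is trivial on the other. It is trivial on $\vx{cfgh}$, because $I_{\vx{fg}}H_{\vx{gf}}$ on $W(\vx c,\vx h)$ is determined. Thus $u$ is a cocycle. Removing $\vx o,\vx i,\vx p,\vx a,\vx d$ in turn collapses the clique complex onto a cone with apex $\vx f$, so $u$ is a coboundary. After changing the unit vectors in $\cC'$, the cells agree on all triangles.

For adjacent $\lambda,\nu$ with common neighbours $\mu\ne\mu'$, we also record that
\begin{equation}\label{eq:denominator}
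\theta_\mu\theta_{\mu'}\ne\theta_\lambda\theta_\nu .
\end{equation}
To see this, put $m=\frac12(\lambda+\nu)$ and $\gamma=\mu+\mu'-2m$. Then $|\gamma|^2=3-|\mu-\mu'|^2\le2$, so $\gamma$ is zero or a root. The ratio of the two sides of \eqref{eq:denominator} is $\exp(2\pi iy/\kappa)$ with $y=(m+\rho,\gamma)+\frac12$. This is not $1$ if $\gamma=0$. Otherwise apply \eqref{eq:reg} to the point $m+\gamma/(2|\gamma|^2)$.

\medskip
\textbf{Step 3: Cells with one loop.} For $\mu$ adjacent to $\lambda$, regard $t(\lambda,\lambda,\mu)$ as a vector $p_\lambda(\mu)\in L(\lambda,\lambda)$. These vectors span $L(\lambda,\lambda)$ by Lemma~\ref{lem:loop}, whose proof also applies to $\cC'$. Put $g_\lambda(\mu,\nu)=d_\lambda\langle p_\lambda(\mu),p_\lambda(\nu)\rangle$, which is symmetric in $\mu$ and $\nu$. We show that all these numbers are determined. This gives isometries of the loop spaces that match the vectors $p_\lambda(\mu)$.

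If $\mu\ne\nu$ are not adjacent, then $g_\lambda(\mu,\nu)$ is a diagonal entry of $H$ on $W(\mu,\nu)$, and Step 1 applies.

Let $\lambda$ and $\nu$ be adjacent. On $W(\lambda,\nu)$ the projection $I$ has rank one, and its image is spanned by the unit vector $v$ with components $v_\mu=\sqrt{d_\mu}\,t(\lambda,\mu,\nu)$. Since $cv=\xi^{-6}v$, equation \eqref{eq:cD} gives
\[
\sum_\mu\|v_\mu\|^2=1,\qquad\sum_\mu\|v_\mu\|^2\big(\theta_X^{-1}\theta_\mu-\theta_\lambda\theta_\nu\theta_\mu^{-1}\big)=0 .
\]
The only terms not yet determined are $\|v_\lambda\|^2=g_\lambda(\nu,\nu)$ and $\|v_\nu\|^2=g_\nu(\lambda,\lambda)$. The determinant of this linear system is $\pm(\theta_\lambda-\theta_\nu)(1+\theta_X^{-1})\ne0$, so both are determined.

Finally let $\lambda\mu\nu$ be a triangle. Let $y_\lambda,y_\mu,y_\nu$ be the differences between the values of $g_\lambda(\mu,\nu)$, $g_\mu(\lambda,\nu)$, $g_\nu(\lambda,\mu)$ in the two categories. On $W(\lambda,\nu)$, equation \eqref{eq:IH} gives
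\[
H_{\mu\lambda}v_\lambda=g_\lambda(\mu,\nu)v_\mu,\qquad H_{\mu\mu}v_\mu=g_\mu(\lambda,\nu)v_\mu,\qquad H_{\mu\nu}v_\nu=g_\nu(\lambda,\mu)v_\mu .
\]
All other terms $H_{\mu\mu'}v_{\mu'}$, and all terms $I_{\mu\mu'}v_{\mu'}$, are determined, and $v_\mu\ne0$. The vector $v$ is an eigenvector of $H$ with determined eigenvalue, so $y_\lambda+y_\mu+y_\nu=0$. By \eqref{eq:cD} and \eqref{eq:skein},
\[
\Big(1-\frac{\theta_\mu\theta_{\mu'}}{\theta_\lambda\theta_\nu}\Big)c_{\mu\mu'}=\zeta(I-H)_{\mu\mu'}+\zeta'\delta_{\mu\mu'} .
\]
Substitute this into row $\mu$ of $cv=\xi^{-6}v$, using \eqref{eq:denominator}. We obtain
\[
y_\mu+\Big(1-\frac{\theta_\mu^2}{\theta_\lambda\theta_\nu}\Big)\Big(\frac{y_\lambda}{1-\theta_\mu/\theta_\nu}+\frac{y_\nu}{1-\theta_\mu/\theta_\lambda}\Big)=0 .
\]
Put $\tilde y_\lambda=y_\lambda\theta_\mu\theta_\nu/(\theta_\mu-\theta_\nu)^2$, and define $\tilde y_\mu$ and $\tilde y_\nu$ cyclically. After eliminating $y_\mu$, the last equation becomes $\tilde y_\lambda+\tilde y_\nu=0$. The other two edges of the triangle give $\tilde y_\mu+\tilde y_\lambda=0$ and $\tilde y_\nu+\tilde y_\mu=0$. So all three differences vanish.

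\medskip
\textbf{Step 4: Cells with three loops.} Let $\nu$ be adjacent to $\lambda$, and take row $\lambda$ of the eigenvalue equation for $H$ and $v$ on $W(\lambda,\nu)$. The term $H_{\lambda\lambda}v_\lambda$ is $d_\lambda^{3/2}\,t(\lambda,\lambda,\lambda)(-,p_\lambda(\nu),p_\lambda(\nu))$. All other terms are now determined, so this one is too. The space $L(\lambda,\lambda)$ has a basis of at most two vectors $p_\lambda(\nu)$, so every triple of basis vectors has a repeated entry. By cyclic invariance, $t(\lambda,\lambda,\lambda)$ is determined.
\end{proof}

\section{The Brauer-Picard groups of the categories $\cC(\g,k)$}\label{sec:brpic}

We now assemble the proof of the main theorem. Put $\cM=\cC\boxtimes\cC^\rev$, so that $\ad(\cM)=\cB\boxtimes\cB^\rev$. Define $G$ to be the image of $\BrAut(\cC)$ in $\BrAut(\cB)$.

\begin{lemma}\label{lem:G}
The group $G$ is as in Theorem~\ref{thm:main}, and the map $\BrAut(\cC)\to G$ splits.
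\end{lemma}
\begin{proof}
By Theorems~\ref{thm:braut} and~\ref{thm:gauge}, $G$ is the restriction to $\cB$ of the permutation group in Theorem~\ref{thm:grw}. Simple current permutations restrict trivially. For $k\ge3$ the diagram automorphisms act faithfully on $P_k\cap Q$. They act trivially for $k\le2$, except for $(D_{2n},2)$, where they act faithfully on $Z\subset\cB$.

For $(\mathfrak{so}_N,2)$, the twist-preserving $m$ are those equal to $\pm1$ modulo each prime power in $N$. Their action on the $Y_j$ in $\cB$ remembers $\pm m$ modulo $N$ if $N$ is odd, and modulo $N/2$ if $N$ is even. The diagram automorphism contributes a further factor $\Z_2$ when $4\mid N$. This gives the table. In each case $G$ is a group of diagram automorphisms, or $\BrAut(\cC)$ is elementary abelian, so the map splits.
\end{proof}

For the next three lemmas we exclude the pointed categories and the pairs $(A_1,2)$, $(B_r,1)$, $(E_7,2)$ and $(E_8,2)$. Then $\cB$ is not pointed. Fix $\Phi\in\BrAut(\cM)$.

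\begin{lemma}\label{lem:factors}
The functor $\Phi$ preserves or exchanges the subcategories $\cB\boxtimes\one$ and $\one\boxtimes\cB^\rev$.
\end{lemma}
\begin{proof}
There is a simple object $V$ such that $V\otimes V^*$ generates $\cB$. For $(\mathfrak{so}_N,2)$ take $V=Y_1$. Otherwise some $V\otimes V^*$ has a non-invertible summand, and Theorem~\ref{thm:sawin} applies.

Suppose that $\Phi(V\boxtimes\one)=Y\boxtimes Y'$ with neither factor invertible. Then $V\boxtimes\one=T\otimes T'$ for non-invertible simple objects $T,T'$ that centralise each other. For $(\mathfrak{so}_N,2)$ this is impossible, since $\dim V=2$ and non-invertible objects have dimension greater than $\sqrt2$. In the other cases, note that the second components of $T$ and $T'$ are invertible. By Theorem~\ref{thm:sawin} and Corollary~\ref{cor:bip}, each of $T$ and $T'$ generates a subcategory containing $\ad(\cB)\boxtimes\one=\cB\boxtimes\one$. So $\cB$ centralises itself and is pointed, a contradiction.

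Hence $\Phi((V\otimes V^*)\boxtimes\one)$ lies in one factor of $\ad(\cM)$. By dimensions, $\Phi(\cB\boxtimes\one)$ is that factor. The same holds for $\one\boxtimes\cB^\rev$.
\end{proof}

Taking centralisers, we see that $\Phi(Y\boxtimes\one)$ is $\pi(Y)\boxtimes j(Y)$ if $\Phi$ preserves the factors, and $j(Y)\boxtimes\pi(Y)$ if it exchanges them, with $j(Y)$ invertible. Here $\pi$ is an endomorphism of the fusion ring of $\cC$, and $j$ factors through a homomorphism $P/Q\to Z$. On $\cB$ the map $\pi$ is bijective. It preserves the twists of $\cB$ in the first case and inverts them in the second. On $\cC$ it need not be bijective, but this can be corrected.

\begin{lemma}\label{lem:correct}
There is a homomorphism $s:P/Q\to Z$ such that $Y\mapsto s(\deg Y)\otimes\pi(Y)$ is an automorphism of the fusion ring of $\cC$.
\end{lemma}
\begin{proof}
The statement only concerns fusion rings, so we may compose with the flip and assume that $\Phi$ preserves the factors. Define $\pi'$ and $j'$ from $\Phi^{-1}$ in the same way. For $z\in Z$, let $i(z)$ be the first component of $\Phi(\one\boxtimes z)$. Then $Y=\pi\pi'(Y)\otimes ij'(Y)$. So in the finite ring $\End(P/Q)$ we have $\bar\pi\bar\pi'+\deg\circ\, ij'=1$, where bars denote the induced maps. Finite rings have stable range one, so $\bar\pi+\deg\circ\, ij'y$ is a unit for some $y$. Put $s=ij'y$.

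The corrected map is bijective on $P/Q$ and on $\cB$. If it identifies $Y$ and $Y'$, then $Y^*\otimes Y'$ lies in $\cB$ and has a summand that maps to $\one$. Hence $Y\cong Y'$.
\end{proof}

\begin{lemma}\label{lem:image}
If $\Phi$ preserves the factors, then $\pi|_\cB\in G$. If $\Phi$ exchanges them, then $(\g,k)$ is one of the three exceptions in Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:correct}, $\pi|_\cB$ is the restriction of an automorphism in Theorem~\ref{thm:gannon}.

\medskip
\textbf{The generic case, and $(C_r,r)$.} Diagram automorphisms preserve twists, and transposition inverts the twists of $\cB$. So the lemma holds unless $\theta^2=1$ on $\cB$. Suppose that $\theta^2=1$ on $\cB$. For $k=1$ we have $\theta_X=e^{2\pi ih}$ with $h=\frac r{r+2},\frac35,\frac25$ for $C_r$ ($r\ge3$), $F_4$, $G_2$. So $k\ge2$, and $\theta_\psi=\exp(2\pi ih^\vee/\kappa)$ forces $k=h^\vee$. If $k\ge4$, then $\theta_{2\psi}=\exp(2\pi i/h^\vee)\ne\pm1$. For $(B_2,3)$ we have $\theta_X=e^{2\pi i/3}$. This leaves $(A_2,3)$, where the invertible objects have trivial twist. An exchange would send the vector representation to an object of $\cC$ with $h\equiv-\frac29$. But the values of $h$ modulo $1$ are $0,\frac12,\frac29,\frac59,\frac89$.

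\medskip
\textbf{The seven pairs in Theorem~\ref{thm:gannon}(3).} Here $\cB$ is modular and $\cC=\cB\boxtimes\cC_\pt$. If $\pi|_\cB$ preserves twists, then $\pi|_\cB\boxtimes\mathrm{id}$ preserves $S$ and $T$, and Theorem~\ref{thm:braut} applies. If it inverts twists, then the Gauss sum of $\cB$ is real, so the central charge of $\cB$ lies in $4\Z$. In the order listed, the central charges are $18,\frac{496}{17},\frac{248}7,13,16,6,7$. Only $(F_4,4)$ qualifies.

\medskip
\textbf{The case $(\mathfrak{so}_N,2)$ with $N\ne8$.} The corrected map is $Y_j\mapsto Y_{mj}$. If $N$ is odd, then all $Y_j$ lie in $\cB$. So $m^2\equiv1\pmod N$ if $\Phi$ preserves the factors, and $m^2\equiv-1\pmod N$ if it exchanges them.

Let $N=2r$. If $r$ is odd, then $\deg Y_1$ is divisible by $2$ in $P/Q=\Z_4$. So $s(\deg Y_1)$ and $j(Y_1)$ lie in $\{\one,2\Lambda_1\}$, which gives $\pi(Y_1)=Y_m$ and $\theta_{j(Y_1)}=1$. If $r$ is even, then $\pi(Y_1)$ is $Y_m$ or $Y_{r-m}$, and $\theta_{j(Y_1)}=\pm1$. In both cases $\pi(Y_1)=Y_{m'}$, with $m'$ odd and $m'\equiv\pm m\pmod r$.

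An exchange would give $\theta_{j(Y_1)}=\exp(-\pi i(1+m'^2)/N)$. Since $1+m'^2\equiv2\pmod8$, this number has even order, and its order is divisible by $4$ if $r$ is even. This is impossible.

So $\Phi$ preserves the factors, and the twist of $Y_2$ gives $m^2\equiv1\pmod r$. If $4\nmid r$, this implies $m^2\equiv1\pmod{2N}$, as $m$ is odd. If $4\mid r$, then all invertible objects have trivial twist, and the twist of $Y_1$ gives $m'^2\equiv1\pmod{2N}$. By Lemma~\ref{lem:level2}, $\pi|_\cB$ agrees with an element of $G$ on the $Y_j$ and on $2\Lambda_1$. The only remaining freedom is to exchange the other two non-trivial invertible objects, and the diagram automorphism does this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\BrPic(\cC)\cong\BrAut(\cM)$. By Proposition~\ref{prop:exact} and Corollary~\ref{cor:bip}, restriction to $\ad(\cM)$ has kernel $\overline{\SC}$. A braided functor out of a Deligne product is determined by its restrictions to the factors. So by Theorem~\ref{thm:gauge}, an element of the image is determined by its action on simple objects.

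If $\cC$ is pointed, the image is trivial. For the other excluded pairs, $\cC$ is an Ising category, multiplied by a Fibonacci category for $(E_7,2)$. On the objects of dimension $\sqrt2$ coming from the first factor of $\cM$, $\theta^2$ is a fixed primitive eighth root of unity. On those from the second factor it is the inverse. So $\Phi$ fixes the fermion of each factor. The two Fibonacci objects have different twists, so they are fixed too. Again the image is trivial.

In all other cases, apply Lemmas~\ref{lem:factors} and~\ref{lem:image} to each factor. The auto-equivalences that preserve the factors form a subgroup of index at most two, whose image is $G\times G$. By Lemma~\ref{lem:G} this subgroup is $\overline{\SC}\rtimes(G\times G)$. Its index is one outside the three exceptions. For these, Lemmas~\ref{lem:level2} and~\ref{lem:sp} and Proposition~\ref{prop:f44} give a braided equivalence $F$ from $\cC$, or from its direct factor $\cB$, to the reverse category. Then $Y\boxtimes Y'\mapsto F^{-1}(Y')\boxtimes F(Y)$ gives an involution in $\BrAut(\cM)$ that exchanges the factors.
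\end{proof}

\section{The Brauer-Picard groups of the adjoint subcategories}\label{sec:ad}

If $\cB$ is modular, then its centre $\ad(\cM)$ is a direct factor of $\cM$. So restriction to $\ad(\cM)$ is surjective, and its image was computed above. This proves Theorem~\ref{thm:ad}(a).

In general, let $\Gamma=\{z\boxtimes z^{-1}:z\in Z\}$. By \cite[Corollary 3.7]{GNN}, the centre $\cN$ of $\cB$ is obtained by de-equivariantising the centraliser of $\Gamma$ in $\cM$ by $\Gamma$. It contains $\cB^+=\cB\boxtimes\one$ and $\cB^-=\one\boxtimes\cB^\rev$. These are each other's centralisers, and they meet in $Z_0$. From now on $\g$ is fixed and $k$ is large, and \emph{bounded} means bounded independently of $k$.

\begin{lemma}\label{lem:bounded}
The simple objects of $\cN$ of bounded dimension are images of objects $z\otimes(V_\lambda\boxtimes V_\mu)$, with $z\in Z\times Z$ and $\lambda,\mu$ bounded. The weights are unique, $z$ is unique modulo $\Gamma$, and the weights multiply by the classical rules.
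\end{lemma}
\begin{proof}
In Weyl's formula for $d_\lambda$, the factor for a positive root $\alpha$ is at least a fixed positive constant times the distance from $(\lambda+\rho,\alpha)$ to $\kappa\Z$. This distance is at least $\frac13$. So if $d_\lambda$ is bounded, all these distances are bounded. Then $\lambda$ is within bounded distance of the weight of an invertible object. For large $k$, this invertible object is unique, and $V_\lambda$ has trivial stabiliser in $Z$. Finally, de-equivariantisation divides dimensions by at most $|Z|$.
\end{proof}

In particular the invertible objects of $\cN$ form the group $Z_0$.

\begin{lemma}\label{lem:large}
For large $k$, every $\Phi\in\BrAut(\cN)$ preserves $\cB^+$ and $\cB^-$, and acts on the simple objects of each as a diagram automorphism.
\end{lemma}
\begin{proof}
Write $\Phi(V_\psi\boxtimes\one)=z\otimes(V_\lambda\boxtimes V_\mu)$ as in Lemma~\ref{lem:bounded}. This object is contained in its own square, so $z\in\Gamma$ and $\lambda,\mu\in Q$. If both weights were non-zero, applying $\Phi^{-1}$ would express the adjoint representation of $\g$ as a tensor product of two non-trivial irreducible representations. Such a product is never irreducible. Since the weights are bounded, equality of twists gives $(\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)=2h^\vee$. So $\lambda\ne0$ and $\mu=0$. As $V_\psi$ generates $\cB$, the functor $\Phi$ preserves $\cB^+$, and hence also its centraliser $\cB^-$.

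Suppose that for infinitely many $k$ we obtain a permutation $\pi_k$ of $P_k\cap Q$ that is not a diagram automorphism. Each dominant $\lambda\in Q$ occurs in a tensor power of $V_\psi$, so the weights $\pi_k^{\pm1}(\lambda)$ are bounded. A diagonal subsequence therefore converges pointwise to an automorphism of the representation semiring of the adjoint group of $\g$. Every such automorphism comes from an automorphism of the group \cite{KLV}, so the limit is a diagram automorphism $\sigma$. The representation ring of the adjoint group is finitely generated, and it surjects onto the fusion ring of $\cB$. For large $k$ in the subsequence, $\pi_k$ and $\sigma$ agree on generators, and hence everywhere. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ad}(b)]
Lemma~\ref{lem:large} gives a homomorphism $\BrAut(\cN)\to\Out(\g)^2$. The two components of each image agree on $Z_0$.

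We first find the kernel. The category $\ad(\cN)$ is generated by $V_\psi\boxtimes\one$ and $\one\boxtimes V_\psi$. It is the de-equivariantisation of $\cB\boxtimes\cB^\rev$ by $\Gamma\cap(Z_0\times Z_0)\cong Z_0$. Let $\Psi:\cB\boxtimes\cB^\rev\to\ad(\cN)$ be the canonical functor. Both generators are simple and lie in their own squares, so neither $\Psi$ nor $\Id_{\ad(\cN)}$ has a non-trivial monoidal automorphism. If $\Phi$ is in the kernel, then $\Phi\Psi\cong\Psi$ by Theorem~\ref{thm:gauge}. So $\Phi|_{\ad(\cN)}$ comes from a unique automorphism of the algebra defining the de-equivariantisation, that is, from a unique element of $\widehat{Z_0}$. Every element occurs, by the canonical action of $\widehat\Gamma$ on $\cN$. By Proposition~\ref{prop:exact}, the auto-equivalences that are trivial on $\ad(\cN)$ form the group $\SC(Z_0,\theta)$.

It remains to find the image. The pairs $(\sigma,\sigma)$ preserve $\Gamma$, so they act on $\cN$. We must also realise $(\sigma,1)$ when $\sigma\ne1$ is trivial on $Z_0$. If $Z_0$ is trivial, this follows from (a). In type $D_{2n}$ the group $Z_0$ is trivial or equal to $Z$, on which $\Out(\g)$ acts faithfully. So we may assume that $Z=\Z_n$, that $\sigma$ acts by $-1$, and that $|Z_0|=2$. Then $\theta(x)=\exp(2\pi iux^2/n)$ with $\gcd(n,2u)=2$.

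If $u$ is a unit modulo $n$, put $\varphi=-u^{-1}$. Otherwise $n\equiv2\pmod4$, and we take $\varphi$ even with $\varphi\equiv-u^{-1}\pmod{n/2}$. In both cases $\varphi+u\varphi^2\equiv0\pmod n$, so $\varphi\in\SC(Z,\theta)$. The functor $F_\varphi$ is trivial on $\cB$ and acts on $Z$ by $1+2u\varphi=-1$. Hence $\sigma F_\varphi\boxtimes\Id$ preserves $\Gamma$. It descends to $\cN$, where it realises $(\sigma,1)$.
\end{proof}

\end{document}
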